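# A short proof of the limiting null distribution of the Hankel-transform test for Wishart distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadjicosta and Richards proved that the empirical orthogonally invariant Hankel transform of a standardized Wishart sample has Gaussian fluctuations in $L^2$. Their proof rests on estimates for the gradient of a Bessel function of two matrix arguments. We give a short proof that never differentiates this function. A block of the standardized sample is distributed as an i.i.d. block reweighted by an explicit weight between $0$ and $1$, and this reduces the theorem to the ordinary central limit theorem. The proof also extends the theorem from $\alpha>\max\{m-\frac12,\frac{m+3}{2}\}$ to all $\alpha>\frac{m-1}{2}$, the whole range in which the $m\times m$ Wishart density exists.

## 1. Introduction

### The theorem

Fix $m\ge1$ and $\alpha>(m-1)/2$, and put $p=(m+1)/2$ and $\nu=\alpha-p>-1$. For symmetric $m\times m$ matrices, $x>y$ means that $x-y$ is positive definite. Write $\operatorname{etr}x=e^{\operatorname{tr}x}$. The Wishart law $W(a)$, for $a>(m-1)/2$, has density
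$$\Gamma_m(a)^{-1}(\det x)^{a-p}\operatorname{etr}(-x),\qquad x>0.$$
Let $X,X_1,X_2,\dots$ be independent with law $P_0=W(\alpha)$, and set
$$\bar X_n=\frac1n\sum_{j=1}^nX_j,\qquad Y_j=\bar X_n^{-1/2}X_j\bar X_n^{-1/2}.$$

The normalized Bessel functions of one and two matrix arguments are
$$F(A)=\sum_\kappa\frac{C_\kappa(-A)}{|\kappa|!\,[\alpha]_\kappa},\qquad J(A,B)=\int_{O(m)}F(HAH'B)\,dH .$$
Here $\kappa=(k_1,\dots,k_m)$ runs over partitions, $C_\kappa$ is the zonal polynomial, $[\alpha]_\kappa=\prod_i(\alpha-\frac{i-1}2)_{k_i}>0$, and $dH$ is Haar probability measure. In the notation of [5], $F=\Gamma_m(\alpha)A_\nu(\cdot)$ and $J=\Gamma_m(\alpha)A_\nu(\cdot,\cdot)$. The function $J$ is continuous, is symmetric in its two arguments, and depends only on their eigenvalues. Also $J(tA,B)=J(A,tB)$ for real $t$.

Let $L^2$ be the Hilbert space of orthogonally invariant functions in $L^2(P_0)$. All our functions are real, so we use real scalars. Put $e(T)=\operatorname{etr}(-T/\alpha)$. The empirical field and the test statistic are
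$$\mathcal Z_n(T)=\frac1{\sqrt n}\sum_{j=1}^n\big[J(T,Y_j)-e(T)\big],\qquad \mathbf T_n^2=\int_{T>0}\mathcal Z_n(T)^2\,dP_0(T).$$
The eigenvalues of $Y_j$ are those of $\bar X_n^{-1}X_j$. They are unchanged when every $X_j$ is replaced by $BX_jB'$ with $B$ invertible, so taking the scale matrix to be $I$ loses nothing.

**Theorem 1.** *Let $m\ge1$ and $\alpha>(m-1)/2$. There is a centered Gaussian field $\mathcal Z$ with sample paths in $L^2$ and covariance function*
$$K(S,T)=e(S)e(T)\Big[J(-\alpha^{-2}S,T)-\frac{(\operatorname{tr}S)(\operatorname{tr}T)}{m\alpha^3}-1\Big]$$
*such that $\mathcal Z_n\Rightarrow\mathcal Z$ in $L^2$. Consequently $\mathbf T_n^2\Rightarrow\int\mathcal Z(T)^2\,dP_0(T)$.*

### Previous results

Hadjicosta and Richards [5, Theorem 3.5] proved this for $m\ge2$ and $\alpha>\max\{m-\frac12,\frac{m+3}2\}$. They followed the scalar arguments for exponential laws [1] and gamma laws [4]. I know of no other proof of the matrix theorem.

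Their proof expands each summand about $X_j/\alpha$ and passes through three auxiliary random fields. It needs seven preliminary lemmas. These include a derivative bound for the matrix square root, a Hölder estimate for $\nabla J$, an evaluation of an expected gradient, and negative moment bounds for the smallest Wishart eigenvalue.

### What is new

The proof below needs none of those lemmas. It also covers every shape parameter for which the Wishart density exists. For $3\times3$ matrices, for example, it requires more than $2$ degrees of freedom instead of more than $6$.

The proof has two parts.

1. Suppose a square-integrable function of $X$ is orthogonal to all affine functions of $X$. Then it obeys the same central limit theorem on $\alpha Y_1,\dots,\alpha Y_n$ as on $X_1,\dots,X_n$. No smoothness is required (Section 2).
2. Since $\sum_jY_j=nI$, we may subtract from each summand of $\mathcal Z_n$ its linear regression term without changing $\mathcal Z_n$. The residual is a function of the kind just described (Section 3).

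Treating a proportion $\theta<1$ of a constrained sample and then letting $\theta\uparrow1$ is Le Cam's device for uniform spacings [8]. Holst [7] developed conditional limit theorems for exponential families, and the finite-dimensional case of Proposition 3 belongs to that theory. Diaconis and Freedman [3] compared such blocks with i.i.d. blocks. Lockhart [9] treated Cramér–von Mises statistics by adding truncation and conditional Edgeworth expansions to Holst's theorem.

We use none of these results. Our weight is at most $1$, and this lets us work directly in Hilbert space, with no local limit theorem and no normalizing constants.

### Classical facts used

**(A) Wishart laws** [10, Chapter 3]. A sum of independent $W(a)$ and $W(a')$ matrices has law $W(a+a')$. The law of $X$ is invariant under $X\mapsto HXH'$ for $H\in O(m)$. Moreover $EX=\alpha I$ and $\operatorname{Var}(\operatorname{tr}X)=m\alpha$.

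**(B) The central limit theorem** [2, Chapter 2]. If $\xi_j$ are i.i.d. centered elements of a separable Hilbert space with $E\|\xi_1\|^2<\infty$, then $n^{-1/2}\sum_{j\le n}\xi_j$ converges in law to a centered Gaussian element with the covariance of $\xi_1$.

**(C) Herz's Laplace and Weber integrals** [6, (2.5) and (5.8)], which are also inputs to [5]. For $\nu>-1$, the following integrals converge absolutely:
$$E\big[e^{(1-s)\operatorname{tr}X}F(AX)\big]=s^{-m\alpha}\operatorname{etr}(-A/s)\qquad(A\text{ symmetric},\ s>0),$$
$$E\big[F(AX)F(BX)\big]=\operatorname{etr}(-A-B)\,F(-AB)\qquad(A,B>0).$$

**(D) Zonal polynomials** [12, (35.4.2)]. By its defining formula, $C_\kappa(x)$ is a positive multiple of the Haar average of a product of principal minors of $HxH'$. It is therefore nonnegative and nondecreasing on the positive definite cone.

## 2. A central limit theorem for the standardized sample

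Put $X_j^*=\alpha Y_j$ for $1\le j\le n$. These matrices are exchangeable, and their sum is $n\alpha I$. Write $\det_+x$ for $\det x$ if $x>0$, and for $0$ otherwise.

**Lemma 2.** *Let $1\le k<n$ and suppose that $b=(n-k)\alpha-p$ is positive. Define*
$$M=\frac1b\Big(n\alpha I-\sum_{j\le k}X_j\Big),\qquad w=\big[(\det\nolimits_+M)\operatorname{etr}(I-M)\big]^b .$$
*Then $0\le w\le1$, and for every bounded or nonnegative measurable $\varphi$,*
$$E\,\varphi(X_1^*,\dots,X_k^*)=\frac{E\big[w\,\varphi(X_1,\dots,X_k)\big]}{Ew}.\tag{1}$$

*Proof.* Applying $te^{1-t}\le1$ to the eigenvalues of $M$ gives $w\le1$.

Let $V=X_1+\dots+X_n$. Since $X_{k+1}+\dots+X_n$ has law $W((n-k)\alpha)$, the density of $(X_1,\dots,X_k,V)$ is proportional to
$$\operatorname{etr}(-v)\,\det\nolimits_+\Big(v-\sum_{j\le k}x_j\Big)^b\prod_{j\le k}(\det x_j)^\nu,\qquad x_j>0 .$$
To pass to $(X_1^*,\dots,X_k^*,V)$, substitute $x_j=ay_ja$ with $a=(v/(n\alpha))^{1/2}$. The Jacobian depends only on $v$, and each determinant acquires the factor $(\det a)^2$. The new density is therefore a function of $v$ times
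$$\det\nolimits_+\Big(n\alpha I-\sum_{j\le k}y_j\Big)^b\prod_{j\le k}(\det y_j)^\nu,\qquad y_j>0 .$$
So this expression is proportional to the density of $(X_1^*,\dots,X_k^*)$. (It is the matrix Dirichlet density of Olkin and Rubin [11].)

Divide it by $\prod_{j\le k}(\det y_j)^\nu\operatorname{etr}(-y_j)$, which is proportional to the i.i.d. density. At $y_j=X_j$ the ratio is a constant multiple of $(\det_+M)^b\operatorname{etr}(-bM)$, hence of $w$. ∎

**Proposition 3.** *Let $r$ be a measurable map from the positive definite cone to a separable Hilbert space. Suppose that $\sigma^2=E\|r(X)\|^2<\infty$ and*
$$E[\ell(X)\,r(X)]=0\quad\text{for every real affine function }\ell.\tag{2}$$
*Then $n^{-1/2}\sum_{j\le n}r(X_j^*)\Rightarrow Z$, where $Z$ is centered Gaussian with the covariance of $r(X)$.*

*Proof.* Write
$$R_k=n^{-1/2}\sum_{j\le k}r(X_j),\qquad R_k^*=n^{-1/2}\sum_{j\le k}r(X_j^*).$$
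First let $k/n\to\theta\in(0,1)$. In the notation of Lemma 2, $b/n\to\alpha(1-\theta)$. Put
$$U=\sqrt b\,(I-M)=b^{-1/2}\Big(\sum_{j\le k}(X_j-\alpha I)-pI\Big).$$
Applying (B) to the centered pairs $(r(X_j),X_j-\alpha I)$ gives
$$(R_k,U)\Rightarrow\Big(\sqrt\theta\,Z,\ \sqrt{\tfrac{\theta}{\alpha(1-\theta)}}\;G\Big),$$
where $G$ is a centered Gaussian matrix with the covariance of $X$. The elements $Z$ and $G$ are jointly Gaussian and, by (2), uncorrelated. Hence they are independent.

In terms of the eigenvalues $u_i$ of $U$,
$$w=\prod_{i=1}^m\big(1-u_i/\sqrt b\big)_+^{\,b}\;e^{\sqrt b\,u_i}.$$
As $b\to\infty$, this function of $U$ tends to $\exp(-\frac12\operatorname{tr}U^2)$ uniformly on bounded sets, because $\log(1-t)+t=-t^2/2+O(|t|^3)$. Therefore
$$(R_k,w)\Rightarrow(\sqrt\theta\,Z,\ w_\theta),\qquad w_\theta=\exp\Big(-\frac{\theta\operatorname{tr}G^2}{2\alpha(1-\theta)}\Big),$$
and $w_\theta$ is independent of $Z$. The number $c(\theta)=Ew_\theta$ is positive and tends to $1$ as $\theta\downarrow0$.

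Now use (1) and $0\le w\le1$. For every bounded continuous $h$,
$$Eh(R_k^*)=\frac{E[w\,h(R_k)]}{Ew}\longrightarrow\frac{E[w_\theta\,h(\sqrt\theta Z)]}{Ew_\theta}=Eh(\sqrt\theta\,Z).\tag{3}$$
Also,
$$E\|R_k^*\|^2\le\frac{E\|R_k\|^2}{Ew}\longrightarrow\frac{\theta\sigma^2}{c(\theta)}.\tag{4}$$

Finally, take $k=\lfloor\theta n\rfloor$ and let $h$ be bounded and $1$-Lipschitz. By exchangeability, $R_n^*-R_k^*$ has the law of $R_{n-k}^*$. Applying (3) to $k$ and (4) to $n-k$ gives
$$\limsup_{n\to\infty}\big|Eh(R_n^*)-Eh(\sqrt\theta\,Z)\big|\le\limsup_{n\to\infty}E\|R^*_{n-k}\|\le\sigma\sqrt{\frac{1-\theta}{c(1-\theta)}} .$$
Letting $\theta\uparrow1$ yields $Eh(R_n^*)\to Eh(Z)$. Bounded Lipschitz functions determine weak convergence, so $R_n^*\Rightarrow Z$. ∎

## 3. Proof of Theorem 1

**Step 1: moments.** In (C), replace $A$ and $B$ by independent Haar conjugates and average. Fubini's theorem applies by the orthogonal invariance of $X$ and the Cauchy–Schwarz inequality. We get
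$$E\big[e^{(1-s)\operatorname{tr}X}J(A,X)\big]=s^{-m\alpha}\operatorname{etr}(-A/s),\tag{5}$$
$$E\big[J(A,X)J(B,X)\big]=\operatorname{etr}(-A-B)\,J(-A,B).\tag{6}$$
Put $f_T(x)=J(T/\alpha,x)$ and $\tau(x)=\operatorname{tr}x-m\alpha$. Below, expectations of such functions are taken at $x=X$. By (A), $E\tau=0$ and $E\tau^2=m\alpha$. Formula (5) at $s=1$, its derivative in $s$ at $s=1$, and formula (6) give, in turn,
$$Ef_T=e(T),\qquad E[\tau f_T]=-\frac{e(T)\operatorname{tr}T}{\alpha},\qquad E[f_Sf_T]=e(S)e(T)\,J(-\alpha^{-2}S,T).\tag{7}$$

**Step 2: the residual.** Define
$$r_T(x)=f_T(x)-e(T)+\frac{e(T)\operatorname{tr}T}{m\alpha^2}\,\tau(x).$$
Since $f_T(X_j^*)=J(T,Y_j)$ and $\sum_{j\le n}\tau(X_j^*)=0$, we have the exact identity
$$\mathcal Z_n(T)=n^{-1/2}\sum_{j\le n}r_T(X_j^*).\tag{8}$$
By (7), $Er_T=0$ and $E[\tau r_T]=0$, and
$$E[r_Sr_T]=E[f_Sf_T]-e(S)e(T)-\frac{E[\tau f_S]\,E[\tau f_T]}{m\alpha}=K(S,T).\tag{9}$$

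Both $r_T$ and the law of $X$ are orthogonally invariant. The matrix $E[r_T(X)X]$ therefore commutes with every orthogonal matrix, so it is a multiple of $I$. (The same symmetry is used in [5].) Its trace is $E[(\tau+m\alpha)r_T]=0$, so it vanishes. Hence
$$E[\ell(X)\,r_T(X)]=0\quad\text{for every affine }\ell\text{ and every }T>0.\tag{10}$$

**Step 3: square integrability.** We show that $\int K(T,T)\,dP_0(T)<\infty$. Let $A=T/\alpha$. By (D) and the series for $F$, the function $x\mapsto J(-A,x)$ is nonnegative and nondecreasing on the cone. Markov's inequality and (5) give
$$J(-A,A)\,P(X>A)\le E\,J(-A,X)=\operatorname{etr}A .$$
Translating the Wishart integral by $A$ and using $\nu>-1$, we have
$$\operatorname{etr}(A)\,P(X>A)=E\Big[\Big(\frac{\det(A+X)}{\det X}\Big)^{\nu}\Big]\ge E\Big[\frac{\det X}{\det(A+X)}\Big]\ge\frac{c_0}{\det(A+I)},$$
where $c_0=E[(\det X)\mathbf 1_{\{X<I\}}]>0$. Combining these two inequalities,
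$$K(T,T)\le\operatorname{etr}(-2A)\,J(-A,A)\le c_0^{-1}\det(I+T/\alpha).$$
The right side is a polynomial in $T$, so it is $P_0$-integrable.

**Step 4: conclusion.** Let $r(x)$ be the function $T\mapsto r_T(x)$. It belongs to $L^2$ by (6) and the symmetry of $J$. The map $r$ is measurable because $r_T(x)$ is jointly continuous. By Fubini's theorem, (9), (10) and Step 3,
$$E\|r(X)\|^2=\int K(T,T)\,dP_0(T)<\infty,$$
condition (2) holds, and the covariance operator of $r(X)$ has kernel $K$. Proposition 3 and (8) now give $\mathcal Z_n\Rightarrow\mathcal Z$ in $L^2$, where $\mathcal Z$ is centered Gaussian with covariance kernel $K$.

To realize $\mathcal Z$ as a field defined at every $T$, take an orthonormal basis $(\psi_i)$ of $L^2$ and independent standard normal variables $N_i$, and set
$$\mathcal Z(T)=\sum_iN_i\,E[r_T\psi_i].$$
By Parseval's identity, this series converges in mean square both at each $T$ and in $L^2$, and its covariance function is $K$.

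Finally, continuity of the norm gives $\mathbf T_n^2=\|\mathcal Z_n\|^2\Rightarrow\|\mathcal Z\|^2$. ∎

Expanding $\mathcal Z$ in an eigenbasis of its covariance operator gives the equivalent form stated in [5]: $\mathbf T_n^2\Rightarrow\sum_i\delta_iN_i^2$, where the $\delta_i$ are the eigenvalues of the integral operator on $L^2$ with kernel $K$.
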